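\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\Teich}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\vL}{\vec L}
\newcommand{\CharMax}{\Xi_{\mathrm{Max}}}
\newcommand{\bordC}{\partial^{\mathrm{WL}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Weyl chamber length boundary via closed curves]{The Weyl chamber length boundary of the $\PSL(2,\R)^n$ maximal character variety via closed curves}
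\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Burger, Iozzi, Parreau and Pozzetti: for a closed surface, the Weyl chamber length boundary of the maximal $\PSL(2,\R)^n$-character variety is $\PP((\ML)^n)$, and the mapping class group action is properly discontinuous where the joint systole is positive. Besides classical facts about Teichm\"uller space and curves, the proof uses one trace computation and one pigeonhole argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed, connected, oriented surface $\Sigma$ whose genus $g$ is at least $2$. A representation of $\Gamma$ in $\PSL(2,\R)^n$ is \emph{maximal} precisely when each factor is the holonomy of a hyperbolic structure on the oriented surface $\Sigma$ \cite{Gol}. The maximal character variety $\CharMax(\Gamma,\PSL(2,\R)^n)$ is therefore the $n$-th power $\Teich^n$ of Teichm\"uller space. Recording the $n$ translation lengths of each element of $\Gamma$, up to one common scalar, and passing to the closure gives Parreau's \emph{Weyl chamber length compactification} \cite{Par}.

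For $n=1$ this is Thurston's compactification. Its boundary is $\PP(\ML)$, where $\ML\subset\R_+^\Gamma$ is the cone of intersection functions of measured laminations, the zero function included. For general $n$, write $(\ML)^n_{>0}$ for the set of tuples $(L_1,\dots,L_n)\in(\ML)^n$ whose \emph{joint systole} $\inf_{\gamma\neq e}\sum_jL_j(\gamma)$ is positive. The purpose of this text is to give an elementary proof of the following result of Burger--Iozzi--Parreau--Pozzetti.

\begin{Theorem}[{\cite[Theorem 1.1]{BIPP}}]\label{thm-main}
For every $n\geq1$:
\begin{enumerate}
\item $\bordC\CharMax(\Gamma,\PSL(2,\R)^n)=\PP((\ML)^n)$;
\item the action of the mapping class group $\MCG(\Sigma)$ on $\PP((\ML)^n_{>0})$ is properly discontinuous.
\end{enumerate}
\end{Theorem}

For $n=2$, the paper \cite{BIPP} goes on to describe pairs of laminations by mixed structures and tree-graded spaces. Those descriptions do not depend on how Theorem~\ref{thm-main} is proved, and we do not revisit them.

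\medskip

The difficulty in (1) is that the $n$ factors must degenerate at prescribed relative speeds. In \cite[Lemma 4.1]{BIPP} this is arranged by combining the fact that Thurston's compactification is a closed ball with the properness of the minimal displacement, asymptotic cones, and the length rigidity of actions on $\R$-trees. We observe that it is enough to reach a dense set of boundary points, namely the tuples of weighted simple closed curves. These are reached by Dehn twisting in each factor, and the speed is set by the number of twists.

Assertion (2) is inherited in \cite{BIPP} from \cite{BIPP19}, where it rests on a study of geodesic currents with positive systole. We replace this by a single inequality. Let $\ell$ be a hyperbolic length function and $\beta_1,\beta_2$ a filling pair of simple closed curves. We show that there are a constant $D$ and \emph{finite} sets $F_N$ of closed geodesics such that
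\[
\min_{\delta\in F_N}L(\delta)\;\leq\;\frac{L(\beta_1)+L(\beta_2)}{N}+2ND\,\frac{L(\gamma)}{\ell(\gamma)}
\]
for all $N\geq2$, all $\gamma\neq e$ and all finite sums $L$ of elements of $\ML$. Only finitely many values of $L$ occur here, and this is used twice. It allows us to check the inequality on weighted curves alone, where it is a matter of counting crossings. It also makes the resulting lower bound on $L/\ell$ locally uniform in $L$, which is what proper discontinuity requires.

\medskip

Both arguments have antecedents. The linear growth of length under twisting (Lemma~\ref{lem-twist}) is classical: it is the hyperbolic counterpart of \cite[Proposition 3.4]{FM} and an instance of the behaviour of lengths along earthquakes, compare \cite{Ker}. We prove it by the standard device of approximating high powers of a matrix by rank one matrices. The idea of forming an essential loop from short arcs of two geodesics that cross often is used by Rafi \cite[Lemma 5]{Raf} for flat metrics, by Massart--Muetzel \cite[Proposition 3.4]{MM} for Riemannian metrics, and, closest to our setting, by Sapir \cite[Lemma 3.3]{Sap} for filling currents. Their estimates involve the full systole, an infimum over infinitely many curves, which is a priori only upper semicontinuous in $L$. What we add is control of the hyperbolic length of the loop, which turns that infimum into a finite minimum.

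Proper discontinuity on the space of binding currents is also proved by Erlandsson--Mondello \cite{EM}. For $n=2$, Martone--Ouyang--Tamburelli \cite{MOT} use analytic methods to compactify $\Teich^2$ to a closed ball with boundary $\PP(\ML\times\ML)$.

\medskip

\textbf{Structure of the paper:} In \S\ref{s-prelim} we fix notation and state the classical results on which the proof relies. Part (1) of Theorem~\ref{thm-main} is proved in \S\ref{s-boundary} and part (2) in \S\ref{s-proper}. These two sections are independent of each other.

\section{The Weyl chamber length compactification}\label{s-prelim}

All the material in this section is standard.

\subsection{Closed geodesics}\label{ss-geod}
Our references are \cite[Chapter 1]{Bus} and \cite[Chapters 1--3]{FM}. Fix a hyperbolic structure $\Sigma=\Gamma\backslash\HH$, with length function $\ell\colon\Gamma\to\R_+$. Closed geodesics are taken in this metric, and need not be simple or primitive. The functions on $\Gamma$ that we consider are invariant under conjugation and inversion, so we also regard them as functions of closed geodesics.

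The intersection number $i(c,\gamma)$ is the least number of crossings between transverse loops freely homotopic to $c$ and $\gamma$. If $c$ is a simple closed geodesic, it equals the number of times that the closed geodesic $\gamma$ crosses $c$ transversally. There are finitely many closed geodesics of length below any given bound, and two distinct axes of elements of $\Gamma$ have no common endpoint.

There are two simple closed geodesics $\beta_1,\beta_2$ whose union $B$ cuts $\Sigma$ into discs \cite[Proposition 3.5]{FM}. By the Alexander method \cite[Proposition 2.8]{FM}, only finitely many mapping classes fix the isotopy classes of both. We fix such a pair, and for a function $L$ and $\phi\in\MCG(\Sigma)$ we abbreviate
\[
L(B):=L(\beta_1)+L(\beta_2),\qquad L(\phi B):=L(\phi\beta_1)+L(\phi\beta_2).
\]
The lifts of $\beta_1$ and $\beta_2$ cut $\HH$ into compact convex polygons, which fall into finitely many $\Gamma$-orbits. Let $D$ be larger than all their diameters. A geodesic segment whose interior crosses no lift transversally stays in one closed polygon. Hence \emph{every geodesic segment of length $D$ crosses $\beta_1$ or $\beta_2$ transversally at an interior point}.

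\subsection{Length functions}
We give $\R_+^\Gamma$ the topology of pointwise convergence. For $\rho\in\Teich$ let $L_\rho\in\R_+^\Gamma$ be its translation length function, and for $\rho=(\rho_j)_j\in\Teich^n$ let $\vL_\rho:=(L_{\rho_j})_j\in(\R_+^\Gamma)^n$. For a cone $C$, we write $\PP(C)$ for the quotient of $C-\{0\}$ by positive scalars.

The Weyl chamber length compactification is the closure of $\{[\vL_\rho]:\rho\in\Teich^n\}$ in $\PP((\R_+^\Gamma)^n)$. The boundary $\bordC(\Teich^n)$ consists of the points of this closure that are not of the form $[\vL_\rho]$. Since $(\R_+^\Gamma)^n$ is metrizable and projectivization is an open map, $[\vL]$ lies in the compactification if and only if
\begin{equation}\label{e-conv}
t_k\vL_{\rho_k}\longrightarrow\vL\quad\text{for some sequences }t_k>0,\ \rho_k\in\Teich^n.
\end{equation}
A mapping class $\phi$ acts by $[\vL]\mapsto[\vL\circ\phi^{-1}]$.

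\subsection{Measured laminations}
We need the following part of Thurston's theory for a single copy of $\Teich$. See \cite{FLP}, and \cite{Bon} or \cite[Chapter 8]{Mar} for the version with all closed curves.

\begin{Theorem}[Thurston]\label{thm-Thurston}\leavevmode
\begin{enumerate}
\item The functions $w\,i(c,\cdot)$, with $w>0$ and $c$ a simple closed geodesic, are dense in $\ML$.
\item The map $\Teich\to\R_+^\Gamma$, $\rho\mapsto L_\rho$, is continuous and proper, and its image is disjoint from $\ML$.
\item If $\rho_k$ leaves every compact subset of $\Teich$ and $t_kL_{\rho_k}\to L$ with $t_k>0$, then $L\in\ML$.
\end{enumerate}
\end{Theorem}

In (3) one necessarily has $t_k\to0$. Otherwise a subsequence of $L_{\rho_k}$ would converge in $\R_+^\Gamma$, contradicting properness.

\section{The boundary of $\Teich^n$ is $\PP((\ML)^n)$}\label{s-boundary}

In this section we compute the rate at which Dehn twists stretch closed geodesics, and deduce the first half of Theorem~\ref{thm-main}.

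\subsection{Lengths under Dehn twists}

\begin{Lemma}\label{lem-twist}
Let $\tau_c$ be the left Dehn twist about a simple closed geodesic $c$. For each $\gamma\in\Gamma$,
\[
\ell(\tau_c^k\gamma)=k\,\ell(c)\,i(c,\gamma)+O(1)\qquad\text{as }k\to+\infty.
\]
\end{Lemma}

\begin{proof}
Let $m=i(c,\gamma)$. If $m=0$, then $\tau_c$ fixes the conjugacy class of $\gamma$ and we are done. Otherwise let $\tilde c_1,\dots,\tilde c_{m+1}=\gamma\tilde c_1$ be consecutive lifts of $c$ crossed by the axis of $\gamma$. They are distinct. Let $g_s\in\Gamma$ be the translation of length $\ell(c)$ along $\tilde c_s$, towards the left of that axis, so that $g_{m+1}=\gamma g_1\gamma^{-1}$. The loop $\tau_c^k\gamma$ is obtained from $\gamma$ by inserting $k$ turns around $c$ at each of the $m$ crossings. It is thus represented by
\[
\gamma_k:=g_1^k\,g_2^k\cdots g_m^k\,\gamma .
\]

Lift $\gamma$ and the $g_s$ to matrices in $\SL(2,\R)$ of positive trace. For $1\leq s\leq m$, diagonalizing $g_s$ shows that $e^{-k\ell(c)/2}g_s^k$ converges to a rank one projection $v_su_s$. Here the column vector $v_s$ spans the attracting line of $g_s$, and the kernel of the row vector $u_s$ is its repelling line. The vector $v_{m+1}:=\gamma v_1$ spans the attracting line of $g_{m+1}$, and
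\[
e^{-km\ell(c)/2}\tr(g_1^k\cdots g_m^k\gamma)\longrightarrow\tr(v_1u_1\cdots v_mu_m\gamma)=\prod_{s=1}^m u_sv_{s+1}.
\]
No factor vanishes, because $\tilde c_s$ and $\tilde c_{s+1}$ have no common endpoint. Since $|\tr\gamma_k|=2\cosh(\ell(\gamma_k)/2)$, taking logarithms gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(1)}

\begin{Proposition}\label{prop-boundary}
We have $\bordC(\Teich^n)=\PP((\ML)^n)$.
\end{Proposition}

\begin{proof}
Let $[\vL]\in\bordC(\Teich^n)$, with $\vL=(L_j)_j$, and take $t_k$ and $\rho_k=(\rho_{k,j})_j$ as in \eqref{e-conv}. After extracting a subsequence, each factor $\rho_{k,j}$ either converges in $\Teich$ or leaves every compact set. They do not all converge, since $[\vL]$ is not of the form $[\vL_\rho]$. Therefore $t_k\to0$. For a convergent factor this gives $L_j=0$, and for the others $L_j\in\ML$ by Theorem~\ref{thm-Thurston}(3).

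Conversely, consider first $\vL=(w_j\,i(c_j,\cdot))_j$, where $w_j>0$ and the $c_j$ are simple closed geodesics. Twisting the fixed hyperbolic structure gives points $\rho_{k,j}\in\Teich$ with
\[
L_{\rho_{k,j}}=\ell\circ\tau_{c_j}^{\lfloor kw_j/\ell(c_j)\rfloor}.
\]
By Lemma~\ref{lem-twist} we have $\frac1k\vL_{\rho_k}\to\vL$, so $[\vL]$ lies in the compactification. Such points are dense in $\PP((\ML)^n)$ by Theorem~\ref{thm-Thurston}(1). The compactification is closed, so it contains all of $\PP((\ML)^n)$. By Theorem~\ref{thm-Thurston}(2), no point of $\PP((\ML)^n)$ is of the form $[\vL_\rho]$.
\end{proof}

\begin{Remark}
Dehn--Thurston coordinates identify $\ML$ with $\R^{6g-6}$ compatibly with scaling \cite{FLP}. As in \cite{BIPP}, it follows that $\bordC(\Teich^n)$ is a sphere of dimension $n(6g-6)-1$.
\end{Remark}

\section{The positive joint systole subset}\label{s-proper}

The aim of this section is to bound $\sum_jL_j$ from below by hyperbolic length, locally uniformly on $\PP((\ML)^n_{>0})$, and to deduce the second half of Theorem~\ref{thm-main}. We keep the notation $B$, $D$ of \S\ref{ss-geod}.

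\subsection{Truncated systoles}

\begin{Definition}
For an integer $N\geq2$, let $F_N$ be the finite set of closed geodesics of length at most $2ND+\ell(B)$. The \emph{$N$-th truncated systole} of a function $L$ is
\[
\Syst_N(L):=\min_{\delta\in F_N}L(\delta).
\]
\end{Definition}

\begin{Lemma}\label{lem-pigeon}
Let $L=L_1+\dots+L_n$ with $L_j\in\ML$. For every $N\geq2$ and every closed geodesic $\gamma$,
\begin{equation}\label{e-pigeon}
\Syst_N(L)\;\leq\;\frac{L(B)}{N}+2ND\,\frac{L(\gamma)}{\ell(\gamma)}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $N$ and $\gamma$. Both sides of \eqref{e-pigeon} are continuous in $L$. By Theorem~\ref{thm-Thurston}(1) we may thus assume that $L=\sum_jw_j\,i(c_j,\cdot)$ for simple closed geodesics $c_j$.

Push each $c_j$ to a nearby equidistant curve $c_j'$ that avoids the finitely many points where $\gamma$ crosses $\beta_1$ or $\beta_2$ transversally. If the push is small enough, then each $\alpha\in\{\gamma,\beta_1,\beta_2\}$ meets $c_j'$ transversally and exactly $i(c_j,\alpha)$ times. Define the \emph{weight} of a path by counting $w_j$ for each time it meets $c'_j$. Then each such $\alpha$ has total weight $L(\alpha)$.

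Parametrize $\gamma$ periodically by arclength. The average over $t\in[0,\ell(\gamma)]$ of the weight of $\gamma|_{[t,t+2ND]}$ is $2ND\,L(\gamma)/\ell(\gamma)$. Choose one of these segments, say $\sigma$, whose weight is at most the average.

By the choice of $D$, there are $2N$ distinct times at which $\sigma$ crosses $\beta_1$ or $\beta_2$ transversally. At $N$ of them it crosses the same curve $\beta\in\{\beta_1,\beta_2\}$. The corresponding $N$ points, listed in cyclic order and with repetition if necessary, divide $\beta$ into $N$ possibly degenerate arcs. One of these arcs, say $b$, has weight at most $L(B)/N$. As $N\geq2$, its endpoints come from two distinct times. Let $a$ be the subsegment of $\sigma$ between those times.

The arcs $a$ and $b$ form a loop $\delta$. If it were contractible, then $a$ and $b$ would lift to geodesic segments of $\HH$ with the same endpoints, hence to the same segment. This is impossible, since $a$ has positive length and is transverse to $\beta$. Moreover $\delta$ has length at most $2ND+\ell(B)$, so its geodesic representative belongs to $F_N$. Finally, $\delta$ is transverse to the curves $c_j'$, which avoid its corners. So $L(\delta)$ is at most the weight of $b$ plus the weight of $a$, and \eqref{e-pigeon} follows.
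\end{proof}

From now on, given $\vL=(L_j)_j$, we write $L:=\sum_jL_j$.

\begin{Corollary}\label{cor-uniform}
For every compact set $K\subset\PP((\ML)^n_{>0})$ there is $\varepsilon>0$ such that
\[
L(\gamma)\geq\varepsilon\,L(B)\,\ell(\gamma)\qquad\text{for all }[\vL]\in K,\ \gamma\in\Gamma.
\]
\end{Corollary}

\begin{proof}
Since $F_N$ is finite, the set
\[
U_N:=\{[\vL]\in\PP((\ML)^n):\ \Syst_N(L)>2L(B)/N\}
\]
is open. Every truncated systole is at least the joint systole, so each point of $K$ lies in $U_N$ for large $N$. Hence finitely many of the sets $U_N$ cover $K$. On $U_N$, Lemma~\ref{lem-pigeon} gives $L(\gamma)\geq L(B)\,\ell(\gamma)/(2N^2D)$ for all $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(2)}
Mapping classes permute the nontrivial conjugacy classes of $\Gamma$, so they preserve $\PP((\ML)^n_{>0})$. It remains to prove the following.

\begin{Proposition}\label{prop-proper}
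If $K\subset\PP((\ML)^n_{>0})$ is compact, then $\phi K\cap K\neq\emptyset$ for only finitely many $\phi\in\MCG(\Sigma)$.
\end{Proposition}

\begin{proof}
For such a $\phi$, choose $[\vL]\in\phi K\cap K$. Then $[\vL]$ and $[\vL\circ\phi]$ both lie in $K$. Apply Corollary~\ref{cor-uniform} to the first point and the curves $\phi\beta_1,\phi\beta_2$, and then to the second point and the curves $\phi^{-1}\beta_1,\phi^{-1}\beta_2$. This gives
\[
L(\phi B)\geq\varepsilon\,L(B)\,\ell(\phi B),\qquad
L(B)\geq\varepsilon\,L(\phi B)\,\ell(\phi^{-1}B).
\]
Since $L(B)>0$, we obtain
\[
\ell(\phi B)\,\ell(\phi^{-1}B)\leq\varepsilon^{-2}.
\]
The second factor is at least the length of the shortest closed geodesic of $\Sigma$, so $\ell(\phi B)$ is bounded independently of $\phi$. There are therefore finitely many possibilities for the pair of isotopy classes $(\phi\beta_1,\phi\beta_2)$. By \S\ref{ss-geod}, each of them arises from finitely many $\phi$.
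\end{proof}

\begin{Remark}
The proof also shows that $\PP((\ML)^n_{>0})$ is open in the boundary. Indeed $\beta_1\in F_N$, so on $U_N$ we have $L(B)\geq\Syst_N(L)>0$. The bound $L\geq L(B)\,\ell/(2N^2D)$ then forces the joint systole to be positive. Thus $\PP((\ML)^n_{>0})=\bigcup_{N\geq2}U_N$.
\end{Remark}

\end{document}
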